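\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\PVD}{\textsc{$\Pi$-Vertex Deletion with Packing}}
\newcommand{\LPC}{\textsc{Labeled Pair Cut}}

\title{Parameterizing vertex deletion problems\\ above packings: a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a hereditary graph class $\Pi$, we consider the problem of deleting at most $k$ vertices of a graph to obtain a graph in $\Pi$, where some vertices may be marked as permanent. The input includes $h$ forbidden induced subgraphs that share only permanent vertices, and the parameter is $\ell:=k-h$. We classify this problem for every $\Pi$ that has finitely many minimal forbidden induced subgraphs, and for every $\Pi$ that omits a split graph. In each case it is either solvable in $2^{O(\ell\log\ell)}\cdot n^{O(1)}$ time or NP-hard for $\ell=0$, and we describe the boundary explicitly. For classes omitting a split graph, the boundary is bounded neighborhood diversity. Among the other classes there are further tractable cases, including \textsc{Split Vertex Deletion}. For classes closed under disjoint union, \textsc{Vertex Cover} is the only tractable case unless $\mathrm P=\mathrm{NP}$, even without permanent vertices. This settles the case of \textsc{Triangle Vertex Deletion}, left open by van Bevern, Froese, and Komusiewicz, and answers for vertex deletion their call for general classification theorems.
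\end{abstract}

\section{Introduction}

A graph class is \emph{hereditary} if it is closed under taking induced subgraphs. The vertex deletion problem for a hereditary class $\Pi$ asks whether a graph can be brought into $\Pi$ by deleting at most $k$ vertices. Lewis and Yannakakis~\cite{LY80} proved that it is NP-hard whenever $\Pi$ is infinite and omits some graph. Cai~\cite{Cai96} showed that it is fixed-parameter tractable with respect to $k$ whenever $\Pi$ is \emph{finitely defined}, that is, has finitely many minimal forbidden induced subgraphs. We seek a theorem of comparable scope for a smaller parameter.

\paragraph{Parameterization above packings.}
Every solution must meet each member of a packing of forbidden subgraphs, so one can use as parameter the amount $\ell$ by which $k$ exceeds the size of the packing. The model result is that \textsc{Vertex Cover} is fixed-parameter tractable above a matching~\cite{RO09}, and even above stronger bounds~\cite{LNR14,GP16}.

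Van Bevern, Froese, and Komusiewicz~\cite{BFK18} obtained similar algorithms for three edge modification problems above vertex-disjoint packings. For modification-disjoint packings, \textsc{Cluster Editing} is NP-hard at $\ell=0$~\cite{LPS21}, but becomes tractable when the number of edge deletions is added to the parameter~\cite{FKS26}. For vertex deletion, van Bevern et al.\ proved NP-hardness at $\ell=0$ when the forbidden graph is a path on at least three vertices. They singled out \textsc{Triangle Vertex Deletion} as an open case and asked for general theorems that tell the tractable cases from the hard ones.

\paragraph{Lower bounds from packings of forbidden subgraphs.}
Packing bounds are used to prune search trees. Inside a search tree, some vertices have already been declared undeletable, and packed subgraphs may overlap in these. We include this in the problem.

\begin{problem}[\PVD]\leavevmode\\
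\emph{Input:} A graph $G$, a set $U\subseteq V(G)$ of \emph{permanent} vertices, a family $\HH$ of induced subgraphs of $G$ that are not in $\Pi$ and pairwise share only permanent vertices, and an integer $k$.\\
\emph{Question:} Is there a set $S\subseteq V(G)\setminus U$ with $|S|\le k$ and $G-S\in\Pi$?
\end{problem}

The parameter is $\ell:=k-|\HH|$. The case $U=\emptyset$ is the setting of~\cite{BFK18}. Throughout, $\Pi$ is hereditary and \emph{proper}: it contains $K_1$ but not all graphs.

We describe the tractable classes using a variant of the matrix partitions of Feder, Hell, Klein, and Motwani~\cite{FHKM03}. For distinct vertices $u,v$, let $\adj(u,v)$ be $1$ if they are adjacent and $0$ otherwise.

\begin{definition}[Patterns and tame classes]
A \emph{pattern} $M$ consists of finitely many colors and sets $M(i,j)=M(j,i)\subseteq\{0,1\}$, nonempty for $i\ne j$. A color $i$ is \emph{single}, \emph{independent}, or a \emph{clique color} if $M(i,i)$ is $\emptyset$, $\{0\}$, or $\{1\}$, respectively. We require $|M(i,j)|=1$ if $i$ is single and $j\ne i$. An \emph{$M$-coloring} of a graph is a map $f$ from vertices to colors with $\adj(u,v)\in M(f(u),f(v))$ for all distinct $u,v$. The pattern is
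\begin{itemize}
\item \emph{admissible} if every finite $M$-colorable graph is in $\Pi$, and
\item \emph{separated} if, for any two distinct colors $i,j$ that are both independent or both clique colors, some color $r$ satisfies $M(i,r)\cap M(j,r)=\emptyset$. Here $r\in\{i,j\}$ is allowed.
\end{itemize}
The class $\Pi$ is \emph{tame} if there is an $N$ such that every graph in $\Pi$ has a surjective $M$-coloring for some admissible separated pattern $M$ with at most $N$ colors.
\end{definition}

The split graphs are tame: use at most one clique color and at most one independent color. So are the disjoint unions of a split graph and a clique, and all hereditary classes of bounded neighborhood diversity (Lemma~\ref{lem:nd}).

\paragraph{Our results.}
We begin with a negative result that needs no permanent vertices.

\begin{theorem}\label{thm:additive}
Suppose that $\Pi$, or the class of complements of its members, contains $K_2$ and is closed under disjoint union. Then \PVD{} is NP-hard for $\ell=0$ and $U=\emptyset$, even if $\HH$ consists of copies of one fixed minimal forbidden induced subgraph.
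\end{theorem}

This covers \textsc{Triangle Vertex Deletion}, \textsc{Feedback Vertex Set}, \textsc{Odd Cycle Transversal}, and deletion to planar, chordal, or perfect graphs. Since every graph or its complement is connected, it also covers \textsc{$F$-free Vertex Deletion} for every graph $F$ on at least three vertices. Our main result is the following dichotomy.

\begin{theorem}\label{thm:main}
Let $\Pi$ be a proper hereditary class.
\begin{enumerate}[(i)]
\item If $\Pi$ is tame, then \PVD{} is solvable in $2^{O(\ell\log\ell)}\cdot n^{O(1)}$ time.
\item If $\Pi$ is not tame, and is finitely defined or omits a split graph, then the problem is NP-hard for $\ell=0$, even with a constant number of permanent vertices.
\end{enumerate}
\end{theorem}

For classes omitting a split graph, the proof gives a simpler criterion.

\begin{corollary}\label{cor:nd}
If $\Pi$ omits a split graph, then \PVD{} is fixed-parameter tractable with respect to $\ell$ if $\Pi$ has bounded neighborhood diversity, and NP-hard for $\ell=0$ otherwise.
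\end{corollary}

The complexity is not monotone in $\Pi$: the problem is hard for threshold graphs, tractable for split graphs, and hard again for chordal graphs. Corollary~\ref{cor:nd} resembles the dichotomy of Yannakakis~\cite{Yan81} for vertex deletion on bipartite input graphs, where the tractable properties are those with a bounded number of distinct neighborhoods.

The difficulty in Theorem~\ref{thm:main}(i) is that a vertex may end up either in a clique or in an independent set. Cygan and Pilipczuk~\cite{CP13} handle this choice for \textsc{Split Vertex Deletion} by trying $n^{O(\log n)}$ partitions that separate all cliques from all disjoint independent sets. By a theorem of G\"o\"os~\cite{Goo15}, polynomially many partitions do not always suffice. We avoid the superpolynomial factor by making these choices during a flow computation.

\paragraph{Organization of this work.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:approach} introduces \emph{binary} classes, which connect the two sides of the dichotomy. Section~\ref{sec:structure} shows that binary classes are tame under the hypotheses of Theorem~\ref{thm:main}(ii). Section~\ref{sec:algo} gives the algorithm, and Section~\ref{sec:hard} the hardness proofs. Open questions follow in Section~\ref{sec:conclusion}.

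\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Graphs are simple and, unless stated otherwise, finite. The input graph has $n$ vertices. A graph is \emph{split} if its vertices can be partitioned into a clique and an independent set. A \emph{matching} is a disjoint union of copies of $K_2$. Vertices $u,v$ are \emph{twins} if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$. This is an equivalence relation, and its number of classes is the \emph{neighborhood diversity}~\cite{Lam12}.

\paragraph{Fixed-parameter algorithms.}
A problem is \emph{fixed-parameter tractable} with respect to $\ell$ if it can be solved in $f(\ell)\cdot n^{O(1)}$ time. The class $\Pi$ is fixed, and all hidden constants may depend on it.

\paragraph{Ultraproducts.}
We use one consequence of \L o\'s's theorem~\cite{CK90}. For every sequence $G_1,G_2,\dots$ of finite graphs there is a possibly infinite graph $G$, an \emph{ultraproduct}, such that each first-order sentence true in $G$ is true in infinitely many $G_j$. In particular, if all $G_j$ are in $\Pi$, then so are all finite induced subgraphs of $G$.

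\section{General Approach}\label{sec:approach}

Informally, the problem is hard when $\Pi$ can express many independent copies of a constraint on three or more vertices. Otherwise, once a few vertices are fixed, membership in $\Pi$ is governed by constraints on pairs. We now make both situations precise.

\begin{definition}[Frames and binary classes]
A \emph{frame} consists of a \emph{base} graph $B$, a finite set $T$ of \emph{types}, a set $N(t)\subseteq V(B)$ for each type $t$, and a map $D\colon T\times T\to\{0,1\}$. In a \emph{typed graph}, each vertex has a type.

The \emph{sum} $X_1+\dots+X_r$ of typed graphs arises from their disjoint union by joining a vertex of type $t$ in $X_i$ to a vertex of type $t'$ in $X_j$, for $i<j$, exactly if $D(t,t')=1$. The graph $B\circ X$ arises from the disjoint union of $B$ and $X$ by joining each vertex of type $t$ to $N(t)$.

A family of typed graphs is \emph{safe} if $B\circ X\in\Pi$ for every sum $X$ of zero or more of its members, with repetitions allowed. An \emph{obstruction} of an inclusion-maximal safe family $\mathcal A$ is a typed graph outside $\mathcal A$ whose proper induced subgraphs are all in $\mathcal A$. The class $\Pi$ is \emph{binary} if, in every frame, every obstruction of every maximal safe family has at most two vertices.
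\end{definition}

By Zorn's lemma, every safe family extends to a maximal one. A maximal safe family is closed under sums and induced subgraphs. This gives the following.

\begin{observation}\label{obs:closure}
Let $\Pi$ be binary and let $\mathcal S$ be safe. If all induced subgraphs of a typed graph $X$ on one or two vertices are in $\mathcal S$, then $B\circ X\in\Pi$.
\end{observation}

\begin{observation}\label{obs:matching}
A binary class omits some matching and the complement of some matching.
\end{observation}
\begin{proof}
Take the frame with empty base, one type, and $D=0$. If $\Pi$ contains all matchings, then the graphs on at most two vertices form a safe family. By Observation~\ref{obs:closure}, $\Pi$ then contains all graphs, a contradiction. For complements, take $D=1$.
\end{proof}

Constraints on pairs will take the following form.

\begin{definition}[List systems]
In a \emph{list system} with $c\ge1$ groups, each element of a set $V$ has one or two labels of its own. There is a symmetric \emph{conflict} relation on the labels, and a label may conflict with itself. If an element has two labels, they are named $0$ and $1$. These elements are divided into $c$ possibly empty \emph{groups} such that
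\begin{quote}
$(\ast)$\quad for any distinct $u,v$ in one group, there is a $b\in\{0,1\}$ such that label $b$ of $u$ conflicts with label $b$ of $v$.
\end{quote}
A \emph{labeling} of $X\subseteq V$ selects one label for each element of $X$, without conflicts among the selected labels. The set $X$ is \emph{feasible} if it has a labeling.
\end{definition}

Finding a labeling is an instance of \textsc{2-SAT}. By $(\ast)$, two elements of one group cannot both have label $0$ in one labeling and label $1$ in another. This yields a form of the sparse--dense argument of~\cite{FHKM03}.

\begin{observation}\label{obs:differ}
Labelings of two sets differ on at most $2c$ common elements.
\end{observation}

\begin{lemma}\label{lem:lists}
Let $M$ be an admissible separated pattern with $N$ colors. In a possibly infinite graph $G$, choose distinct \emph{pivots} $z_r$, one for each color $r$. There is a list system on $V(G)$ with $\max\{1,N^2\}$ groups such that
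\begin{enumerate}[(i)]
\item every finite feasible set induces a graph in $\Pi$, and
\item a set $X$ containing all pivots is feasible if and only if $G[X]$ has an $M$-coloring giving each $z_r$ the color $r$.
\end{enumerate}
Whether a set is feasible depends only on the subgraph induced by this set and the pivots.
\end{lemma}
\begin{proof}
The only label of $z_r$ is $r$. The labels of any other vertex $v$ are the colors $i$ with $\adj(v,z_r)\in M(i,r)$ for all $r$. If there is no such color, give $v$ one label that conflicts with itself. Label $i$ of $u$ and label $j$ of $v\ne u$ conflict if $\adj(u,v)\notin M(i,j)$. Properties (i) and (ii) are immediate.

Since $\Pi$ is proper, no color has $M(i,i)=\{0,1\}$. A single color is never a label of a non-pivot. As $M$ is separated, a vertex has at most one independent color and at most one clique color among its labels. If it has both, name them $0$ and $1$, respectively, and group such vertices by their pair of colors. Then $(\ast)$ holds with $b=0$ for adjacent vertices and with $b=1$ for nonadjacent ones.
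\end{proof}

\section{The Structure of Binary Classes}\label{sec:structure}

In this section, we show that a binary class is tame if it is finitely defined or omits a split graph. We first color an infinite limit graph and then transfer the coloring to finite graphs.

\begin{lemma}\label{lem:ultra}
Let $\Pi$ be binary and let $\mathcal F$ be a finite set of graphs outside $\Pi$. Let $G$ be a possibly infinite graph whose finite induced subgraphs are in $\Pi$. Then $G$ has a surjective $M$-coloring for a pattern $M$ such that no member of $\mathcal F$ is $M$-colorable.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be a partition of $V(G)$ into finitely many parts. A \emph{model} in $\mathcal P$ is a graph $F\in\mathcal F$ with a map $f\colon V(F)\to\mathcal P$ such that, for all distinct $a,b\in V(F)$, there are distinct $x\in f(a)$ and $y\in f(b)$ with $\adj_G(x,y)=\adj_F(a,b)$.

Suppose that some $\mathcal P$ has no model. Make each one-vertex part a single color. Split each larger part according to adjacency to the one-vertex parts, and make each nonempty piece a color. For non-single colors $i,j$ coming from parts $A,A'$, possibly equal, let $M(i,j)$ be the set of values $\adj_G(x,y)$ for distinct $x\in A$ and $y\in A'$. The entry between a single color and another color is given by their actual adjacency. An $M$-coloring of a member of $\mathcal F$ would yield a model, so $M$ is as required.

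Now assume, for a contradiction, that every $\mathcal P$ has a model. Each partition has finitely many models, any two partitions have a common refinement, and a model in a refinement induces a model in the coarser partition. By compactness, we can choose models $(F,f_{\mathcal P})$ for all $\mathcal P$ that are compatible with refinement and have the same $F$. For $a\in V(F)$, the supersets of the sets $f_{\mathcal P}(a)$ form an ultrafilter $\mathcal U_a$ on $V(G)$. For distinct $a,b$ and all $A\in\mathcal U_a$ and $A'\in\mathcal U_b$,
\begin{equation}\label{eq:pair}
\text{there are distinct $x\in A$ and $y\in A'$ with }\adj_G(x,y)=\adj_F(a,b).
\end{equation}

Let $T$ be the set of vertices of $F$ whose ultrafilter is nonprincipal, and let $B:=F-T$. For $a\in V(B)$, let $x_a$ be the vertex with $\{x_a\}\in\mathcal U_a$. By \eqref{eq:pair}, the map $a\mapsto x_a$ embeds $B$ as an induced subgraph of $G$. For $x\in V(G)$ and $t\in T$, let $e(x,t)$ be the value that $\adj_G(x,y)$ takes for $\mathcal U_t$-almost all $y$. Again by \eqref{eq:pair}, $e(x_a,t)=\adj_F(a,t)$.

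Define a frame with base $B$ and types $T$. Let $N(t):=N_F(t)\cap V(B)$, and let $D(t,t')$ be the value that $e(x,t')$ takes for $\mathcal U_t$-almost all $x$. Let $X$ be $F[T]$ with each vertex as its own type, so that $B\circ X=F$.

We claim that the induced subgraphs of $X$ on one or two vertices form a safe family. Given a sum $Y$ of such graphs, we extend the embedding of $B$ to an induced embedding of $B\circ Y$ in $G$, one summand at a time from left to right. At each step, let $A_t$ be the set of unused vertices $y$ such that
\[
\adj_G(x,y)=e(x,t)\ \text{ for all used $x$,}\qquad e(y,t')=D(t,t')\ \text{ for all $t'\in T$.}
\]
This is a finite intersection of members of $\mathcal U_t$, so $A_t\in\mathcal U_t$. Map the vertices of the next summand into the sets $A_t$ of their types. For a two-vertex summand, \eqref{eq:pair} lets us do this with the correct adjacency between the two. The definition of $A_t$ gives the correct adjacencies to the base and to earlier summands. This proves the claim.

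Observation~\ref{obs:closure} now gives $F\in\Pi$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $\Pi$ be binary. If a possibly infinite graph $G$ has a surjective coloring by an admissible pattern, then any such pattern $M$ with the fewest colors is separated.
\end{lemma}
\begin{proof}
Suppose that distinct colors $i,j$ have $M(i,i)=M(j,j)=\{\varepsilon\}$ and $M(i,r)\cap M(j,r)\ne\emptyset$ for all $r$. Then $\varepsilon\in M(i,j)$, and $M(i,r)=M(j,r)$ for every single color $r$. Let $M'$ arise by identifying $i$ and $j$ and taking unions of the corresponding entries. The new diagonal entry is $M(i,i)\cup M(i,j)$. Then $M'$ is a pattern, and $G$ has a surjective $M'$-coloring. We obtain a contradiction by showing that $M'$ is admissible.

For non-single colors $a,b$, choose $D(a,b)=D(b,a)\in M(a,b)$ so that $D(i,r)=D(j,r)$ for all non-single $r$, using $\varepsilon$ within $\{i,j\}$. Then $D$ is well defined on the non-single colors of $M'$, which we take as types. The base $B$ has one vertex for each single color. Its edges and the sets $N(t)$ are prescribed by $M$.

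Let $\mathcal S$ consist of the graphs that are $M$-colored with non-single colors, typed by their colors. For every sum $Y$ of its members, $B\circ Y$ is $M$-colorable, so $\mathcal S$ is safe. Every finite $M'$-colorable graph is an induced subgraph of some $B\circ X$, where $X$ is $M'$-colored by its types. The induced subgraphs of $X$ on one or two vertices are in $\mathcal S$. Hence $B\circ X\in\Pi$ by Observation~\ref{obs:closure}.
\end{proof}

The transfer to finite graphs rests on the fact that feasibility is a local property.

\begin{lemma}\label{lem:local}
In a finite list system with $c$ groups, every minimal infeasible set has at most $8c+3$ elements.
\end{lemma}
\begin{proof}
Let $O$ be a larger minimal infeasible set. For each $x\in O$, choose a labeling $\lambda_x$ of $O\setminus\{x\}$. Fix $o\in O$. For distinct $x,y\in O\setminus\{o\}$, draw an arc from $x$ to $y$ if $\lambda_x(y)\ne\lambda_o(y)$. By Observation~\ref{obs:differ}, all out-degrees are at most $2c$, so the underlying graph is $(4c+1)$-colorable. It has more than $2(4c+1)$ vertices, and thus three pairwise nonadjacent vertices $x,y,z$.

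Every element of $O$ receives the same label in at least two of $\lambda_x,\lambda_y,\lambda_z$. For $x,y,z$ this holds by their choice, and for the other elements because they have at most two labels. Select these majority labels. Any two of them occur together in one of the three labelings, so there is no conflict. Thus $O$ is feasible, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nd}
If $\Pi$ has bounded neighborhood diversity, then it is tame, by patterns without entries $\{0,1\}$.
\end{lemma}
\begin{proof}
Let the graphs in $\Pi$ have at most $N$ twin classes. A graph with at most $N$ classes of mutual twins is determined by the adjacencies within and between the classes, for which there are finitely many possibilities, and by the vector of class sizes. For each possibility, Dickson's lemma shows that there are finitely many minimal vectors giving a graph outside $\Pi$. Let $K\ge2$ exceed all their coordinates.

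For $G\in\Pi$, use one color for each twin class with at least $K$ vertices, and a single color for each other vertex. Let the entries be the actual adjacencies. This pattern has at most $NK$ colors. It is admissible because the large classes can be enlarged arbitrarily without leaving $\Pi$. It is separated because two colors violating the condition would form one twin class.
\end{proof}

\begin{theorem}\label{thm:structure}
Let $\Pi$ be binary.
\begin{enumerate}[(i)]
\item If $\Pi$ is finitely defined, then it is tame.
\item If $\Pi$ omits a split graph, then it has bounded neighborhood diversity, and hence is tame.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Suppose that $\Pi$ is not tame. By Lemma~\ref{lem:merge}, for every $j$ there is a graph $G_j\in\Pi$ with no surjective coloring by an admissible pattern with at most $j$ colors. Let $G$ be an ultraproduct of these graphs. Apply Lemma~\ref{lem:ultra} with the minimal forbidden induced subgraphs of $\Pi$ as $\mathcal F$. The resulting pattern is admissible. By Lemma~\ref{lem:merge}, $G$ has a surjective coloring by an admissible separated pattern $M$.

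Choose a pivot of each color. In the list system of Lemma~\ref{lem:lists}, every set of at most $8c+3$ vertices is feasible. The existence of pivots with this property is a first-order sentence, so it holds in infinitely many $G_j$. For these $j$, the set $V(G_j)$ is feasible by Lemma~\ref{lem:local}. Thus $G_j$ has a surjective $M$-coloring, which is a contradiction for large $j$.

(ii) By Observation~\ref{obs:matching}, we can choose a set $\mathcal F$ of three graphs outside $\Pi$: a split graph, a bipartite graph, and the complement of a bipartite graph. Suppose that there are graphs $G_j\in\Pi$ with more than $j$ twin classes, and apply Lemma~\ref{lem:ultra} to their ultraproduct $G$.

A diagonal entry $\{0,1\}$ would make all graphs colorable. Any other entry $\{0,1\}$ joins two non-single colors, and would make one of the three members of $\mathcal F$ colorable. So there is no such entry, and vertices of the same color are twins. Hence $G$ has at most $N$ twin classes for some $N$. This is a first-order sentence, so it holds in infinitely many $G_j$, a contradiction.
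\end{proof}

\section{Vertex Deletion to Tame Classes}\label{sec:algo}

In Section~\ref{sec:cut}, we solve a cut problem on list systems. In Section~\ref{sec:compress}, we reduce vertex deletion to it and prove Theorem~\ref{thm:main}(i).

\subsection{A search tree algorithm for labeled cuts}\label{sec:cut}

The following problem extends \textsc{Digraph Pair Cut} of Kratsch and Wahlstr\"om~\cite{KW20} by letting the arcs and conflicts of a node depend on its label.

\begin{problem}[\LPC]\leavevmode\\
\emph{Input:} A list system with $c$ groups on $n$ nodes, a source node $s$ whose only label has no conflicts, for each label of each node a set of arcs starting at that node, and an integer $p\ge0$.\\
\emph{Question:} Is there a set $R\ni s$ with a labeling $\lambda$ such that at most $p$ arcs of the selected labels leave $R$?
\end{problem}

\begin{theorem}\label{thm:cut}
For fixed $c$, one can find a solution of \LPC, or decide that there is none, in $2^{O(p\log p)}\cdot n^{O(1)}$ time.
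\end{theorem}

Each branch of the algorithm either augments a flow or determines the labels of many nodes.

\paragraph{States.}
In a state of the search, some nodes have a \emph{fixed} label and the others are \emph{open}. Let $W_i$ be the set of open nodes of group $i$. The state also contains a directed multigraph $\Gamma$ and a counter $f$. Initially, the nodes with one label are fixed, $\Gamma$ consists of their arcs, and $f=0$. We use two operations. \emph{Fixing} an open node to a label adds the arcs of this label to $\Gamma$. \emph{Reversing} a directed path of $\Gamma$ that starts in $s$ turns its arcs around and increases $f$ by one. States with $f>p$ are discarded.

Let $\psi$ assign labels to all nodes, possibly with conflicts, and agree with the fixed labels. Let $\Gamma_\psi$ be $\Gamma$ together with the arcs of $\psi(u)$ for all open $u$. For $R\ni s$, let $\delta_\psi(R)$ be the number of input arcs of the labels $\psi(u)$, $u\in R$, that leave $R$. Reversing a path from $s$ lowers the number of arcs leaving $R$ by one if the path ends outside $R$, and does not change it otherwise. Hence
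\begin{equation}\label{eq:flow}
\#\{\text{arcs of $\Gamma_\psi$ leaving }R\}=\delta_\psi(R)-\#\{\text{reversed paths ending outside }R\}.
\end{equation}
A state is \emph{faithful} to a solution $(R,\lambda)$ if the fixed labels agree with $\lambda$ on $R$ and all reversed paths ended outside $R$. The initial state is faithful to every solution. By \eqref{eq:flow}, a faithful state has $f\le p$.

\paragraph{Default labels.}
For each pair $u,v$ in one group, choose a value $b(u,v)=b(v,u)$ as in $(\ast)$. For $u\in W_i$, choose a \emph{default label} $\psi(u)$ such that
\[
Z(u):=\{v\in W_i\setminus\{u\}\mid b(u,v)=\psi(u)\}
\]
has at most $|W_i|/2$ elements. Write $Z[u]:=Z(u)\cup\{u\}$. On fixed nodes, let $\psi$ be the fixed label.

If $\psi$ has no conflict on the set of nodes reachable from $s$ in $\Gamma_\psi$, we output this set with the labels $\psi$. By \eqref{eq:flow}, at most $f\le p$ input arcs leave it. Otherwise, we take two reachable nodes, possibly equal, whose labels conflict. For each of them, we take a path $P$ from $s$ to it in $\Gamma_\psi$ and create the branches described next.

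\paragraph{Segments.}
Let $g:=5c(p+1)$. We cut $P-s$ into consecutive \emph{segments} $I_1,\dots,I_m$. A segment \emph{touches} a node $v$ if it contains an open node $u$ with $v\in Z(u)$. A node is \emph{fresh} for $I_j$ if at most $2p$ of $I_1,\dots,I_{j-1}$ touch it. We extend $I_j$ node by node until $P$ ends or, for some $i$, the set $\bigcup_{u\in I_j\cap W_i}Z[u]$ contains more than $|W_i|/g$ nodes that are fresh for $I_j$. The last node of a segment is its \emph{checkpoint}.

In this stopping rule, a node is counted for at most $2p+1$ segments that touch it, and for at most one segment that contains it. Each group therefore ends at most $g(2p+2)$ segments, and $m\le cg(2p+2)+1\le g^2$.

\medskip
\noindent\emph{Branching Rule 1.} For each checkpoint $x$, create the following branch. Fix all open nodes before $x$ on $P$ to their default labels, and reverse the part of $P$ from $s$ to $x$.

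\medskip
\noindent\emph{Branching Rule 2.} For each open checkpoint $x$, say $x\in W_i$, create the following branch. Fix $x$ to $1-\psi(x)$ and all of $W_i\setminus Z[x]$ to $\psi(x)$. Then, for each earlier checkpoint $u\in W_i$, fix the nodes of $Z(u)$ that are still open to $1-\psi(u)$.

\medskip
\noindent\emph{Branching Rule 3.} For each segment $I_j$, each nonempty $W_i$, and each $\beta\in\{0,1\}$, create the following branch. Let $I'$ be $I_j\cap W_i$ without the checkpoint. Fix all of $W_i\setminus\bigcup_{u\in I'}Z[u]$ to $\beta$. If $v\in W_i$ is still open and not fresh for $I_j$, then there is a $\beta'$ such that at least $p+1$ earlier segments contain a node $u$ with $v\in Z(u)$ and $\psi(u)=\beta'$. Fix each such $v$ to its value $1-\beta'$.

\begin{lemma}\label{lem:faithful}
If a state is faithful to $(R,\lambda)$ and the algorithm branches on it, then some child is faithful to $(R,\lambda)$.
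\end{lemma}
\begin{proof}
Call $u\in R$ \emph{regular} if $\lambda(u)=\psi(u)$, and \emph{exceptional} otherwise. Exceptional nodes are open. For $u,v\in W_i\cap R$, property $(\ast)$ gives:
\begin{enumerate}[(a)]
\item if $u$ is regular and $v\in Z(u)$, then $\lambda(v)=1-\psi(u)$;
\item if $u$ is exceptional and $v\notin Z[u]$, then $\lambda(v)=\psi(u)$.
\end{enumerate}
The two conflicting nodes are not both regular. Let $P$ be the path to one that is exceptional or outside $R$. Let $x$ be the first node of $P$ that is exceptional or is a checkpoint outside $R$. It exists because the last node of $P$ is a checkpoint. No node before $x$ is exceptional, and all checkpoints before $x$ are regular.

\emph{Case 1: $x$ is a checkpoint outside $R$.} Then the branch of Rule~1 for $x$ is faithful.

\emph{Case 2: $x$ is an exceptional checkpoint.} Then the branch of Rule~2 for $x$ is faithful by (a) and~(b).

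\emph{Case 3: $x\in I_j\cap W_i$ is exceptional and not a checkpoint.} Take the branch of Rule~3 for $I_j$, $W_i$, and $\beta=\psi(x)$. The labels fixed to $\beta$ are correct on $R$ by~(b).

For the other labels, let $\psi^*$ equal $\lambda$ on $R$ and $\psi$ elsewhere. The part of $P$ up to $x$ lies in $\Gamma_{\psi^*}$. By \eqref{eq:flow}, it leaves $R$ at most $p$ times. Each of $I_1,\dots,I_{j-1}$ is preceded by a node of $R$, so at most $p$ of these segments contain a node outside $R$. Among the $p+1$ segments used to fix a node $v$, one therefore consists of regular nodes only. By~(a), the label of $v$ is correct if $v\in R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Correctness follows from Lemma~\ref{lem:faithful}. To bound the search tree, let $a:=\lceil\log_2c\rceil+4$ and give each state the potential
\[
\Phi:=(4g^2)^{p+1-f}\prod_{i=1}^c\max\{1,g|W_i|\}^a\ \ge 1.
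\]
Consider the children created for one path $P$.
\begin{itemize}
\item Rule~1 creates at most $g^2$ children, of total potential at most $\Phi/4$.
\item By the stopping rule for segments, a child from Rule~3 leaves at most $|W_i|/g$ nodes of $W_i$ open. Its potential is at most $g^{-a}\Phi$. The same holds for a child from Rule~2 that leaves no node of $W_i$ open. There are at most $3cg^2$ such children, of total potential at most $3cg^{-2}\Phi\le\Phi/8$.
\item The child from Rule~2 for $x\in W_i$ leaves open in $W_i$ only nodes of $Z(x)$ that lie in no $Z(u)$ for an earlier checkpoint $u$. For fixed $i$, these sets are disjoint and have size at most $|W_i|/2$. The children for which the set is nonempty thus have total potential at most $2^{1-a}\Phi$ per group, and at most $\Phi/8$ overall.
\end{itemize}
The sum is at most $\Phi/2$ for each of the at most two paths. So the number of leaves is at most the initial potential, which is at most $(4g^2)^{p+1}(gn)^{ac}$, and the depth is at most its logarithm. Each state is processed in polynomial time.
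\end{proof}

\subsection{A fixed-parameter algorithm above packings}\label{sec:compress}

We use iterative compression~\cite{RSV04}. Given a list system on $V$ and a set $U\subseteq V$, a \emph{deletion set} is a set $S\subseteq V\setminus U$ such that $V\setminus S$ is feasible.

\begin{lemma}\label{lem:compress}
Fix $c$. Suppose we are given a list system with $c$ groups on a set $V$ of $n$ elements, a set $U\subseteq V$, a family $\HH$ of infeasible sets that pairwise intersect only in $U$, and a deletion set $S_0$ with $|S_0|\le|\HH|+r$. Then a minimum deletion set can be found in $2^{O(r\log r)}\cdot n^{O(1)}$ time.
\end{lemma}
\begin{proof}
Compute a labeling $\lambda_0$ of $V\setminus S_0$. Call a member of $\HH$ \emph{tight} if it contains exactly one element of $S_0$, its \emph{representative}. Let $Y$ be the set of representatives and $S_1:=S_0\setminus Y$. Each other member contains at least two elements of $S_1$. Hence $|Y|+|S_1|\le|Y|+|S_1|/2+r$, that is, $|S_1|\le2r$.

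Let $S$ be a minimum deletion set and $\lambda$ a labeling of $V\setminus S$. We guess $S\cap S_1$, the values of $\lambda$ on $S_1\setminus S$, and the set $C\subseteq V\setminus(S_0\cup S)$ on which $\lambda$ and $\lambda_0$ differ. By Observation~\ref{obs:differ}, at most $3^{2r}(n+1)^{2c}$ guesses are needed. A guess determines the labels on $K:=U\cup C\cup(S_1\setminus S)$, and we discard it if they conflict. Let $A:=V\setminus(S_0\cup K)$.

We build an instance of \LPC{} on the source $s$, the nodes in $Y$, and two nodes $v^-,v^+$ for each $v\in A$. Nodes in $Y$ keep their labels, groups, and conflicts. In addition, a label of such a node conflicts with itself if it conflicts with a guessed label on $K$. All other nodes have one label. For each $v\in A$, add the following.
\begin{itemize}
\item Add the arc $(v^-,v^+)$.
\item Add the arc $(s,v^-)$ if $\lambda_0(v)$ conflicts with a guessed label on $K$.
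\item Give a label of $y\in Y$ the arc $(y,v^-)$ if it conflicts with $\lambda_0(v)$.
\item If $v$ lies in a tight set with representative $y$, add the arc $(v^+,y)$ and let $v^+$ conflict with $w^+$ for every other $w\in A$ in that set. If $v$ lies in no tight set, let $v^+$ conflict with itself.
\end{itemize}

First, consider the correct guess. For each $y\in Y\setminus S$, the tight set of $y$ contains some $v_y\in S\cap A$. Let
\[
R:=\{s\}\cup(Y\setminus S)\cup\{v^-\mid v\in S\cap A\}\cup\{v_y^+\mid y\in Y\setminus S\},
\]
labeled by $\lambda$ on $Y\setminus S$. There are no conflicts. Since $\lambda=\lambda_0$ on $A\setminus S$, only arcs $(v^-,v^+)$ leave $R$. Their number is
\[
|S\cap A|-|Y\setminus S|=|S\setminus S_1|-|Y|\le|S_0|-|Y|\le2r.
\]

Conversely, take any guess that was not discarded and a solution $R$ with $q$ leaving arcs. Delete the guessed part of $S_1$, the set $Y\setminus R$, and each $v\in A$ for which $v^-$ is in $R$ or is the head of a leaving arc. The remainder is feasible: use the guessed labels on $K$, the labels of the solution on $Y\cap R$, and $\lambda_0$ on the rest of $A$.

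We count the deletions in $A\cup Y$. For each deleted $v\in A$ with $v^+\notin R$, a leaving arc ends in $v^-$ or $v^+$. All other deleted elements lie in tight sets. Each tight set contributes at most its representative $y$ and one $v$ with $v^+\in R$. If it contributes both, then $(v^+,y)$ leaves $R$. So at most $|Y|+q$ elements of $A\cup Y$ are deleted.

We apply Theorem~\ref{thm:cut} for all guesses and all $p\le2r$, and return the smallest deletion set found. By the two bounds, its size is at most $|S|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Reject if $\ell<0$. Let $N$ witness that $\Pi$ is tame. Try each of the finitely many admissible separated patterns with at most $N$ colors, and each choice of pivots in $G$. Form the list system of Lemma~\ref{lem:lists} and add the pivots to $U$. The vertex sets of the graphs in $\HH$ are infeasible. The input is a yes-instance if and only if one of these list systems has a deletion set of size at most $k$.

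Consider one list system, and discard it if $U$ is infeasible. Order $V(G)\setminus U$ so that the non-permanent vertices of each member of $\HH$ are consecutive. Let $V_j$ consist of $U$ and the first $j$ vertices, and let $\HH_j$ consist of the members contained in $V_j$. At most one member has non-permanent vertices both inside and outside $V_j$. Thus a deletion set of size at most $k$ has at most $k-(|\HH|-|\HH_j|-1)=|\HH_j|+\ell+1$ vertices in $V_j$.

We compute minimum deletion sets for $V_0,V_1,\dots$ in turn, and discard the list system if this bound is exceeded. The set for $V_{j-1}$ together with the new vertex is a deletion set for $V_j$ of size at most $|\HH_j|+\ell+2$. So each step is an application of Lemma~\ref{lem:compress} with $r=\ell+2$. At the end, we compare the minimum with $k$.
\end{proof}

\section{Hardness Results}\label{sec:hard}

We first treat classes closed under disjoint union and then all classes that are not binary. Both reductions are from \textsc{3-SAT}, with three distinct variables per clause. An \emph{opposite pair} $(o,o')$ consists of a positive occurrence $o$ and a negative occurrence $o'$ of the same variable.

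\subsection{Classes closed under disjoint union}

\begin{lemma}\label{lem:additive}
Let $\mathcal C$ be a proper hereditary class that contains $K_2$ and is closed under disjoint union. There is a minimal forbidden induced subgraph $J$ of $\mathcal C$ such that, given a formula $\phi$, one can construct in polynomial time a graph $G$ and a family $\HH$ of vertex-disjoint induced copies of $J$ with these properties.
\begin{enumerate}[(i)]
\item If $\phi$ is satisfiable, then $G-S\in\mathcal C$ for some set $S$ of size $|\HH|$.
\item If $G-S$ has no induced $J$ for some set $S$ of size at most $|\HH|$, then $\phi$ is satisfiable.
\end{enumerate}
\end{lemma}

The minimal forbidden induced subgraphs of $\mathcal C$ are connected and have at least three vertices. Following the extremal approach of Lewis and Yannakakis~\cite{LY80}, choose such a graph $J$, a vertex $v$ of $J$, and the vertex set $A$ of a component of $J-v$ so that $|A|$ is minimum over all these choices. Fix $w\in A$.

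\begin{construction}\label{con:additive}
For each literal occurrence $o$ of $\phi$, add a copy $J_o$ of $J$ to $G$ and to $\HH$. Denote its copies of $v,w,A$ by $v_o,w_o,A_o$. For each clause, add a copy of $J$ and identify three of its vertices with the vertices $w_o$ of the three occurrences in the clause. For each opposite pair $(o,o')$, add a \emph{link}: a copy of $J[A]$ that is joined to $v_o$ as $A$ is joined to $v$ in $J$, and whose copy of $w$ is identified with $v_{o'}$.
\end{construction}

\begin{proof}[Proof of Lemma~\ref{lem:additive}]
The graphs $J_o$ and the clause copies are induced in $G$. Moreover, $J_o-A_o$ together with the link of $(o,o')$ induces a copy of $J$.

(ii) The set $S$ consists of exactly one vertex from each $J_o$. Every clause therefore has an occurrence $o$ with $w_o\in S$. If $w_o,w_{o'}\in S$ for an opposite pair, then $J_o-A_o$ and the link survive, which is impossible. So we can make all occurrences with $w_o\in S$ true, and this satisfies $\phi$.

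(i) Call a vertex set $L$ of a graph $X$ \emph{small} if $|L|<|A|$ and $L$ has at most one neighbor outside $L$. We claim that $X-L\in\mathcal C$ then implies $X\in\mathcal C$. Otherwise, $X$ contains a minimal forbidden induced subgraph $J'$ that meets $L$. If $J'$ contains the outside neighbor, then deleting this neighbor from $J'$ leaves a component inside $L$. If not, then $J'$ lies inside $L$ because it is connected. Both cases contradict the choice of $A$.

Take a satisfying assignment. Let $S$ contain $w_o$ for each true occurrence and $v_o$ for each false occurrence. For every opposite pair, one of $v_o,v_{o'}$ is deleted, so the $|A|-1$ new vertices of its link form a small set in $G-S$. For every false occurrence, $A_o\setminus\{w_o\}$ is small as well. Removing these small sets leaves the disjoint union of
\begin{itemize}
\item the graphs $J_o-w_o$ for true occurrences,
\item the graphs $J_o-v_o-A_o$ for false occurrences, and
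\item the clause copies, each with at least one vertex deleted.
\end{itemize}
All of these are proper induced subgraphs of $J$, so their disjoint union is in $\mathcal C$. By the claim, $G-S\in\mathcal C$.
\end{proof}

Theorem~\ref{thm:additive} follows by applying Lemma~\ref{lem:additive} to $\Pi$ with $k=|\HH|$, after complementing all graphs if necessary.

\subsection{Classes that are not binary}

\begin{theorem}\label{thm:hard}
If $\Pi$ is not binary, then \PVD{} is NP-hard for $\ell=0$ and a constant number of permanent vertices.
\end{theorem}

A typed graph $X$ outside a maximal safe family may still satisfy $B\circ X\in\Pi$. We first remove this possibility by enlarging the base.

\begin{lemma}\label{lem:expose}
Let $\mathcal A$ be a maximal safe family and let $X_1,\dots,X_r\notin\mathcal A$ be typed graphs. There is a frame with the same $T$ and $D$ and with a base $B'$ in which $\mathcal A$ is safe and $B'\circ X_i\notin\Pi$ for all $i$.
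\end{lemma}
\begin{proof}
By maximality, there is a sum $Y+X_1+Y'$ of members of $\mathcal A\cup\{X_1\}$ with $B\circ(Y+X_1+Y')\notin\Pi$. Choose it with the fewest summands $X_1$. Let $B':=B\circ(Y+Y')$, and extend the sets $N(t)$ according to $D$ so that $B'\circ X=B\circ(Y+X+Y')$ for all typed graphs $X$. Then $B'\circ X_1\notin\Pi$. For $X\in\mathcal A$, the sum $Y+X+Y'$ has fewer summands $X_1$, so $B'\circ X\in\Pi$. As $\mathcal A$ is closed under sums, it is safe in the new frame.

Since $B\circ X$ is an induced subgraph of $B'\circ X$, the family $\mathcal A$ remains maximal, and $B\circ X\notin\Pi$ implies $B'\circ X\notin\Pi$. We can therefore repeat the argument for $X_2,\dots,X_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take a maximal safe family $\mathcal A$ with an obstruction $Q$ on at least three vertices. For each type $t$, let $E_t$ consist of two vertices of type $t$ with adjacency $1-D(t,t)$.

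\emph{Case 1: $E_t\in\mathcal A$ for some $t$.} Let $\mathcal C$ be the class of graphs that belong to $\mathcal A$ when all their vertices get type $t$. It is hereditary, and it is proper since $K_1\in\mathcal C\subseteq\Pi$. If $D(t,t)=0$, then $\mathcal C$ contains $K_2$ and is closed under disjoint union. Otherwise, this holds for the class of complements. In both cases, Lemma~\ref{lem:additive} provides $J\notin\mathcal C$ and, for each $\phi$, a graph $G$ with copies $J_o$ satisfying (i) and (ii). Give all their vertices type $t$.

By Lemma~\ref{lem:expose}, we may assume $B\circ J\notin\Pi$. Output the graph $B\circ G$ with $U=V(B)$, the packing of all $B\circ J_o$, and $\ell=0$. If $\phi$ is satisfiable, then (i) gives a solution because $\mathcal A$ is safe. Conversely, a solution destroys every induced $J$ in $G$, so $\phi$ is satisfiable by~(ii).

\emph{Case 2: $E_t\notin\mathcal A$ for all $t$.} By Lemma~\ref{lem:expose}, we may assume that $B\circ Q$ and all $B\circ E_t$ are outside $\Pi$. Choose distinct vertices $q_1,q_2,q_3$ of $Q$, with types $t_1,t_2,t_3$.

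We first rewrite $\phi$. Replace each variable $x$ by variables $x_1,x_2,x_3$ of \emph{index} $1,2,3$, add the clauses $\neg x_1\vee x_2$, $\neg x_2\vee x_3$, and $\neg x_3\vee x_1$, and use index $i$ in the $i$th position of each original clause. Satisfiability is unchanged, and every clause now has at most one variable of each index.

Form the sum of one copy of $Q$ for each clause and one vertex $v_o$ of type $t_i$ for each occurrence $o$ of a variable of index $i$. For this occurrence, let $w_o$ be the vertex $q_i$ in the copy of its clause. Obtain $G$ by flipping the adjacency of all pairs $\{v_o,w_o\}$, and of $\{v_o,v_{o'}\}$ for all opposite pairs $(o,o')$. A flipped pair has equal types and lies in two different summands, so it now induces some $E_t$. Output $B\circ G$ with $U=V(B)$, the packing of all $B\circ G[\{v_o,w_o\}]$, and $\ell=0$.

A solution $S$ consists of exactly one of $v_o,w_o$ for each $o$. It meets every copy of $Q$, so each clause has an occurrence with $w_o\in S$. It also meets $\{v_o,v_{o'}\}$ for every opposite pair, so it does not contain both $w_o$ and $w_{o'}$. Hence $\phi$ is satisfiable.

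Conversely, given a satisfying assignment, delete $w_o$ for true and $v_o$ for false occurrences. Every flipped pair and every copy of $Q$ loses a vertex. The rest of $G$ is a sum of proper induced subgraphs of $Q$, and thus belongs to $\mathcal A$. So we have found a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and Corollary~\ref{cor:nd}]
By Theorem~\ref{thm:structure}, a class as in Theorem~\ref{thm:main}(ii) is not binary. Neither is a class that omits a split graph and has unbounded neighborhood diversity. Theorem~\ref{thm:hard} applies to both. The tractable case of the corollary follows from Lemma~\ref{lem:nd} and Theorem~\ref{thm:main}(i).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The classification leaves out one kind of hereditary class. By Observation~\ref{obs:matching} and Theorem~\ref{thm:hard}, the problem is hard for every proper class that contains all matchings or all their complements. A class not covered by our results must therefore have infinitely many minimal forbidden induced subgraphs, contain all split graphs, and omit both a matching and the complement of a matching. We do not know whether the dichotomy extends to these classes.

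Unless $\mathrm P=\mathrm{NP}$, permanent vertices cannot be dropped from Theorem~\ref{thm:main}(ii). Let $\Pi$ consist of the graphs whose triangles can be hit by at most one vertex. This class omits $K_4$ and contains all matchings, so the problem is hard. For $U=\emptyset$, however, the task is to hit all triangles with $k+1$ vertices, and each packed graph needs two. Yes-instances then satisfy $k\le2\ell+1$, and branching on triangles gives a fixed-parameter algorithm. A full classification for $U=\emptyset$ beyond Theorems~\ref{thm:additive} and~\ref{thm:main}(i) remains open.

It is also open whether all tame classes admit algorithms with running time $2^{O(\ell)}\cdot n^{O(1)}$, or problem kernels of size polynomial in $\ell$.

\end{document}
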